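# Analytic Bounds for the $\mathcal N=4$ Superconformal Bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove upper bounds on the dimensions of leading twist unprotected operators in four-dimensional $\mathcal N=4$ superconformal field theories. The first bound is in closed form and holds for every even spin and every central charge $a\ge 3/4$. It approaches the supergravity anomalous dimension when either parameter is large. The second shows that, through order $1/a^2$ and at every even spin, no unitary solution of crossing has a larger gap than pure $\mathrm{AdS}_5$ supergravity at one loop. We also show that mean field theory is the only solution at $a=\infty$. No large $N$ expansion of the spectrum is assumed.

---

**Introduction.** Crossing symmetry and unitarity limit how heavy the lightest operators in an operator product expansion (OPE) can be [1]. Beem, Rastelli and van Rees [2,3] applied this idea to the stress tensor multiplet of an $\mathcal N=4$ theory. They numerically bounded the lowest dimension $\Delta_\ell$ of a long multiplet of spin $\ell=0,2,4$, finding $(4.073,\,6.011,\,8.005)$ at $a=\infty$ [2]. They conjectured that the optimal bounds at large $a$ are those of mean field theory and its supergravity correction. Alday and Chester [4] went to derivative cutoff $\Lambda=123$ and fitted the spin two bound to $6.0000-0.99929/a+0.14718/a^2$. They proposed that this curve is the one-loop dimension in pure $\mathrm{AdS}_5$ supergravity, computed in [5]. For specific gauge theories, localization data strengthen the numerical bounds [6].

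Less is known analytically. Alday and Bissi [7] argued for the supergravity bound at first order in $1/a$, assuming a Mellin representation and positivity properties checked in examples. Dispersive functionals single out mean field theory in a non-supersymmetric gap problem [8] and constrain the planar $\mathcal N=4$ theory [9]. The lightcone bootstrap [10] applies at asymptotically large spin.

In this letter we prove three statements about an arbitrary unitary solution of the crossing equation of [2]. Let $\ell\ge0$ be even and set $X=(\ell+1)(\ell+6)$.

*(i) For every finite $a\ge3/4$,*
$$
\Delta_\ell\le \ell+4-\frac{2}{M+1+2\log(M+33)},\qquad M=\frac{aX}{12}. \tag{1}
$$

*(ii) As $a\to\infty$ at fixed $\ell$, uniformly over all solutions,*
$$
\Delta_\ell\le \ell+4-\frac{24}{aX}+\frac{\gamma_\ell}{a^2}+o(a^{-2}),\qquad
\gamma_\ell=\frac{24(7X+46)}{X(X+4)(X+6)}-\frac{576(\ell+1)}{X^3}. \tag{2}
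$$

*(iii) At $a=\infty$ the only solution is mean field theory, so $\Delta_\ell=\ell+4$.*

Our tool is a fixed spin version of the Lorentzian inversion formula [11], which was applied to this correlator perturbatively in [12]. We derive it from the OPE, together with the required Regge behavior, by an Abel transform. Such transforms were related to inversion in [13].

**The sum rule.** Put $\epsilon=1/a\in[0,4/3]$. The unprotected function of [2] obeys
$$
v^2\mathcal G(u,v)-u^2\mathcal G(v,u)+4(u^2-v^2)+4\epsilon(u-v)=0,
$$
where $u=z\bar z$ and $v=(1-z)(1-\bar z)$. We use $w=(1-z)/z$, $\bar w=(1-\bar z)/\bar z$, $\omega(t)=\sinh^2(t/2)$, and the Legendre functions
$$
q_h(w)=2Q_{h-1}(1+2w)=\int_0^1\frac{[b(1-b)]^{h-1}db}{(w+b)^h}
=\int_{s>0,\ \omega(s)>w}\frac{e^{-(h-1/2)s}\,ds}{\sqrt{\omega(s)-w}}. \tag{3}
$$
They are eigenfunctions of $\mathcal C=\partial_w\,w(1+w)\,\partial_w$ with eigenvalue $\lambda_h=h(h-1)$. For integer $h$, $q_h(-1-w)=(-1)^hq_h(w)$. We need their Mellin transform, valid for $0<\nu<h$, and the derivatives of Heine's formula:
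$$
\int_0^\infty w^{\nu-1}q_h\,dw=\frac{\Gamma(\nu)^2\,\Gamma(h-\nu)}{\Gamma(h+\nu)},\qquad
\sum_{h=1}^\infty(2h-1)e_m(h)\,q_h=w^{-m-1}. \tag{4}
$$
Here $e_m(h)=m!^{-2}\prod_{i=1}^m(\lambda_h-\lambda_i)$.

The conformal block of dimension $h+\bar h+1$ and spin $\bar h-h-1$ is a positive multiple of
$$
G_{h,\bar h}=2(2h-1)(2\bar h-1)\,\frac{q_h(w)q_{\bar h}(\bar w)-q_{\bar h}(w)q_h(\bar w)}{w-\bar w}.
$$
The superconformal OPE [3,14] reads $u^2\mathcal G/4=\sum p\,G_{h,\bar h}$, with $\bar h-h$ odd and positive. Short multiplets have the fixed weights
$$
p_{1,\bar h}=\lambda_{\bar h}+\epsilon,\qquad p_{2,\bar h}=\lambda_{\bar h}-2-3\epsilon .
$$
A long multiplet has $h=(\Delta-\ell)/2+1\ge2$ and $\bar h=h+\ell+1$. Multiplets at the unitarity threshold count as long. A *unitary solution* is a set of long weights $p\ge0$ whose sum converges and satisfies crossing for $0<z,\bar z<1$. We assume nothing else.

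Subtract from $u^2\mathcal G/4$ the particular solution $A^{\rm free}=u^2(1+v^{-2}+\epsilon/v)$. By (4), its weights are $\lambda_{\bar h}-\lambda_h-(-1)^h\epsilon$ at integers $h\ge1$. The difference $A=\sum\hat p\,G_{h,\bar h}$ satisfies
$$
A(w,\bar w)=(w\bar w)^{-4}A(1/w,1/\bar w). \tag{5}
$$
The $\hat p$ consist of the long weights and the following negative weights: $-2\epsilon$ at $h=2$, and $-[\lambda_{\bar h}-\lambda_h-(-1)^h\epsilon]$ at integers $h\ge3$.

*Growth.* Write $w=\omega(t)$ and $\rho=e^{-t}$. Each block is $(\rho\bar\rho)^{h+1}$ times a power series in $\rho,\bar\rho$ with non-negative coefficients [15]. Hence $A_+=\sum|\hat p|\,G$ is $O((w\bar w)^{-3})$ for real $w,\bar w\ge c>0$. By (5), $A(y,\bar y)=O((y\bar y)^{-1})$ for $0<y,\bar y\le1/c$. The negative terms sum to at most $A^{\rm free}$ in magnitude, so in this region
$$
A_+(y,\bar y)\le A+2A^{\rm free}=O((y\bar y)^{-2}).
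$$

Now take complex $w$ with $\operatorname{Re}w>-3/4$ and $|w|\ge c$. The radial coordinate of $1/w$ is $\rho'=(\sqrt{1+w}-1)/(\sqrt{1+w}+1)$, and $1-|\rho'|\asymp|w|^{-1/2}$. The block expansion of the right side of (5) therefore converges absolutely on every sheet around $w=0$ and $\bar w=0$, and gives
$$
|A(w,\bar w)|\le C\,|w\bar w|^{-2}. \tag{6}
$$
For $\bar w>0$, the direct channel shows that $w^2A\to0$ as $w\to\infty$ on the first sheet. By (6) and Vitali's theorem,
$$
w^2A(w,\bar w)\to0\quad\text{locally uniformly in }\bar w,\text{ on every sheet of }\bar w. \tag{7}
$$

*Projection onto one spin.* Define
$$
(\mathcal Af)(w)=\frac1\pi\int_w^\infty \frac{f(w')\,dw'}{\sqrt{w'-w}}.
$$
By (3), $\mathcal A$ sends $(2h-1)q_h$ to $2e^{-(h-1/2)t}$ at $w=\omega(t)$. Fix $T>0$. Apply $\mathcal A$ in both variables to $(w-\bar w)A/8$, and evaluate at $w_0=\omega(T-t)$, $\bar w_0=\omega(t)$. For $0<\operatorname{Re}t<T$ the result is
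$$
\zeta(t)=\sum\hat p\;e^{-(h-1/2)T}\left(e^{-(\bar h-h)t}-e^{-(\bar h-h)(T-t)}\right). \tag{8}
$$
For odd $j\ge-1$, consider the Fourier coefficient
$$
c_j=\frac{e^{5T/2}}{i\pi}\int_{T/2-i\pi/2}^{T/2+i\pi/2}e^{jt}\zeta(t)\,dt .
$$
Equation (8) gives $c_j=\sum_{\bar h-h=j}\hat p\,e^{-(h-3)T}$ for $j\ge1$, and $c_{-1}=-e^{-T}c_1$.

The crossed channel continues $\zeta$ to the half strip $|\operatorname{Im}t|\le\pi/2$, $\operatorname{Re}t\le T/2$, cut along $t\le0$. There $\operatorname{Re}w_0,\operatorname{Re}\bar w_0\ge-1/2$. The $w$ integral runs along a horizontal ray. The $\bar w$ integral runs radially from $\bar w_0$ to a small circle about the origin, unwinds along it, and then follows the positive axis.

Move the contour to $\operatorname{Re}t=-S$. The horizontal edges cancel, because $\zeta(t+i\pi)=-\zeta(t)$ persists along them by analyticity. On the left edge $|w_0|\asymp|\bar w_0|\asymp e^S$. By (6), the function being transformed is
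$$
O\big(|w|^{-1}|\bar w|^{-2}+|w|^{-2}|\bar w|^{-1}\big).
$$
The part of the path with $|\bar w|>R$ thus contributes $O(e^{-S}/R+Se^{-2S})$. By (7), the rest is $o(e^{-S})$ for each fixed $R$. Hence $\zeta=o(e^{-S})$, and the left edge drops out for all $j\ge-1$.

It remains to integrate around the cut, which at finite $S$ can be done term by term. A crossed block contributes $2(2h-1)(2\bar h-1)(w\bar w)^{-3}D$ to $(w-\bar w)A$, where
$$
D(w,\bar w)=q_{\bar h}(1/w)\,q_h(1/\bar w)-q_h(1/w)\,q_{\bar h}(1/\bar w).
$$
The function $g(w)=w^{-3}q_h(1/w)$ is $w^{h-3}$ times a function regular at zero. For $h>2$, shrinking the small circle gives
$$
(\mathcal Ag)(e^{\pm2\pi i}w)=(\mathcal Ag)(w)\pm\frac i\pi\left(e^{\pm2\pi ih}-1\right)\int_0^w\frac{g(w')\,dw'}{\sqrt{w-w'}} .
$$
The two signs correspond to $t=-s\pm i0$. Since $\bar h-h$ is an integer, a block of unit weight contributes to $c_j$ the amount
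$$
W_j(T)=(2h-1)(2\bar h-1)\frac{\sin^2\pi h}{\pi^2}\int d\sigma_j\,\frac{D\big(e^r\omega(T+s),\bar w\big)}{(1-e^{-T-s})^5}, \tag{9}
$$
$$
d\sigma_j=\frac{32}{\pi}\,\frac{e^{-2r}dr}{\sqrt{e^r-1}}\;\frac{e^{-(j+5/2)s}ds}{\sqrt{\omega(s)-\bar w}}\;\frac{d\bar w}{\bar w^3},
\qquad r,s>0,\quad0<\bar w<\omega(s).
$$
For $h=2$ there is no cut. Instead $g\sim1/(6w)$ produces a simple pole at $t=0$, which gives
$$
W_j(T)=\tfrac12(2\bar h-1)\,e^{5T/2}\,\mathcal A\big[w^{-3}q_{\bar h}(1/w)\big](\omega(T)). \tag{10}
$$
We show below that $D\ge0$ for $w\ge\bar w$. The limit $S\to\infty$ therefore commutes with the sum over long multiplets by monotone convergence.

Among the negative weights only those at $h=2$ contribute. Thus
$$
c_j=\mathcal R_j-\epsilon\mathcal P,\qquad \mathcal R_j(T)=\sum_{\rm long}p\,W_j(T)\ge0,
$$
where the sum includes all spins. Summing (10) over odd $\bar h\ge3$ with (4) gives
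$$
\mathcal P=\frac{e^{5T/2}}2\,\mathcal A\Big[\frac1{w^2}+\frac1{w^2(1+w)}-\frac{2\log(1+w)}{w^3}\Big](\omega(T)).
$$
The bracket equals $(1+w)^{-1}-\frac12\mathcal C(\mathcal C-2)[w^{-1}\log(1+w)]$. Moreover $w^{-1}\log(1+w)=-\sum_{h\ge1}\partial_h[(2h-1)q_h]$, since both sides have Abel transform $t/\sinh(t/2)$. It follows that
$$
\mathcal P=\sum_{h=1}^\infty\Big\{\tfrac12\partial_h\big[\lambda_h(\lambda_h-2)e^{-(h-3)T}\big]-(-1)^he^{-(h-3)T}\Big\}.
$$
The $h=1$ term vanishes, and the $h=2$ term is $2e^T$.

Let $x=h-3=(\Delta-\ell-4)/2$. Moving the negative weights to the right side, we obtain for odd $j\ge1$ the sum rule
$$
\boxed{\;\mathcal Z_j(T):=\sum_{\text{long, spin }j-1}p\,e^{-xT}
=\sum_{n=0}^\infty\Big[\alpha_{n,j}\,e^{-nT}-\epsilon\,\partial_n\big(\beta_ne^{-nT}\big)\Big]+\mathcal R_j(T)\;} \tag{11}
$$
with
$$
\alpha_{n,j}=j(j+2n+5),\qquad\beta_n=\tfrac12(n+1)(n+2)(n+3)(n+4).
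$$
We call the sum over $n$ $\mathcal Z_j^{\rm tree}$. It encodes mean field theory and tree level supergravity, although (11) is exact in $a$. The relation $c_{-1}=-e^{-T}c_1$ becomes
$$
\mathcal R_{-1}+e^{-T}\mathcal R_1=\epsilon\,(1+e^{-T})\,\mathcal P, \tag{12}
$$
an analogue of the anti-subtracted sum rules of [9].

**Analytic Constraints.** We first establish positivity. In the variable $\eta=\log(1+w)$, the function $\varphi_h=q_h(1/w)$ obeys
$$
\varphi_h''=\lambda_h\,\frac{1+w}{w^{2}}\,\varphi_h .
$$
The Wronskian $\varphi_{\bar h}'\varphi_h-\varphi_h'\varphi_{\bar h}$ vanishes at $\eta=0$ and increases. Hence $D\ge0$ for $w\ge\bar w$. The same equation then gives $\partial_\eta^2D\ge\lambda_{\bar h}(1+w)w^{-2}D\ge0$. So $D$ is convex and increasing in $\eta$, and it vanishes at $w=\bar w$.

The label $j$ enters (9) only through $e^{-js}$, and (10) is independent of $j$. Thus $\mathcal R_j$ is the Laplace transform of a positive measure on $s\ge0$, and is *non-increasing and log-convex in $j$*.

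At $\epsilon=0$, (12) now forces every $\mathcal R_j$ to vanish. By uniqueness of Laplace transforms, (11) fixes all long dimensions and weights to their mean field values. This proves (iii).

*Growth of the remainder.* We claim that
$$
\mathcal R_j'(T)\ge\frac{\mathcal R_j(T)}{T+1}\qquad(j\ge1,\ T\ge7). \tag{13}
$$
Fix $\bar w=\omega(s_0)$ and put $f(t,r)=D(e^r\omega(t),\bar w)$. Since $\eta$ is convex in $\log w$, the derivative $\partial_tf=\coth(t/2)\,\partial_rf\ge\partial_rf$ increases with $r$. Since $\log(1+\omega(t))$ is convex, $f(t,0)$ is convex for $t\ge s_0$, with $f(s_0,0)=0$.

At fixed $\bar w$, the measure $d\sigma_j$ is a product of densities in $r>0$ and $s>s_0$. These still decrease after multiplication by $e^{5r/2}$ and $e^{4s}$, respectively. If a probability density $\varrho$ on $(s_0,\infty)$ has $e^{bs}\varrho$ decreasing, then $\int_s^\infty\varrho\le\varrho(s)/b$. Hence $\mathbb E\,F\le F(s_0)+\mathbb E\,F'/b$ for increasing $F$. Applying this in $r$ and then in $s$, and using convexity, we get
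$$
\mathbb E\,f(T+s,r)\le f(T+s_0,0)+\left(\tfrac25+\tfrac14\right)\mathbb E\,\partial_tf\le\left(T+\tfrac{13}{20}\right)\mathbb E\,\partial_tf .
$$
Including the denominator in (9) gives
$$
W_j'\ge\Big[\frac1{T+13/20}-\frac5{e^T-1}\Big]W_j\ge\frac{W_j}{T+1}\qquad(T\ge7).
$$
The same argument covers (10), with $s=s_0=0$ and $D$ replaced by $q_{\bar h}(1/w)$. Each $W_j/(T+1)$ is therefore non-decreasing, which proves (13).

*Finite central charge.* From now on $j=\ell+1$ and $\delta=(\ell+4-\Delta_\ell)/2$. Every multiplet in $\mathcal Z_j$ has $x\ge-\delta$, so
$$
\mathcal Z_j'(T)\le\delta\,\mathcal Z_j(T). \tag{14}
$$
Write $\mathcal Z_j^{\rm tree}=12\epsilon\,[M+T-\frac{25}{12}+\theta(T)]$, where
$$
\theta=\sum_{n\ge1}\Big[M\Big(1+\frac{2n}{\ell+6}\Big)+\binom{n+4}{4}\Big(T-\sum_{i=1}^4\frac1{n+i}\Big)\Big]e^{-nT}.
$$
For $T\ge7$ we have $\theta>0$, and both $\theta$ and $-\theta'$ are at most
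$$
\sum_{n\ge1}n\Big[M\Big(1+\frac n3\Big)+\binom{n+4}4T\Big]e^{-nT}\le\theta_*:=(1.34M+5.03T)\,e^{-T}.
$$
Choose $T=2\log(M+33)$. As $M\ge3/8$, we have $7\le T\le0.212(M+33)$. Therefore
$$
\theta_*(M+T+2)\le2.41\times1.212<\tfrac{37}{12}.
$$
This rearranges to $(M+T+1)(1-\theta_*)\ge M+T-\frac{25}{12}+\theta_*$. Hence $(M+T+1)\,\partial_T\mathcal Z_j^{\rm tree}\ge\mathcal Z_j^{\rm tree}>0$. Adding (13) gives $(M+T+1)\mathcal Z_j'\ge\mathcal Z_j>0$. By (14), $\delta\ge1/(M+T+1)$, which is (1).

*Large central charge.* We prove (2) in four steps. All implied constants depend only on $\ell$. Let $L=\log a$ and $T_*=3L$. We may assume $\delta\le12\epsilon/X+|\gamma_\ell|\epsilon^2$, since otherwise (2) already holds. Together with (1), this gives $\delta=12\epsilon/X+O(\epsilon^2L)$.

*Step 1: the remainder is small at every spin.* At $T=T_*$, (13) and (14) give
$$
[1-\delta(T_*+1)]\,\mathcal R_j'\le\delta\,[X+\epsilon(12T_*-25)]-12\epsilon+O(\epsilon^3).
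$$
Hence $\mathcal R_j'(T_*)=O(\epsilon^2L)$ and $\mathcal R_j(T_*)=O(\epsilon^2L^2)$, and
$$
X\delta\ge12\epsilon-\frac{12\epsilon^2}{X}(12T_*-25)+\mathcal R_j'(T_*)-O(\epsilon^3L^2). \tag{15}
$$
By (13), the bound on $\mathcal R_j$ holds throughout $7\le T\le T_*$. By (12), $\mathcal R_{-1}=O(\epsilon e^T)$. Interpolating by log-convexity, with $\vartheta=2/(\ell+2)$, we find for all odd $k\ge1$
$$
0\le\mathcal R_k(T)\le\mathcal R_1(T)=O(\epsilon^{1+\vartheta}L^2e^T),\qquad7\le T\le T_*. \tag{16}
$$

*Step 2: operators near each double twist value.* Set $K=\lfloor L^{9/10}\rfloor$, $n_*=\lfloor L^{3/5}\rfloor$ and $T_0=L^{1/5}$. Fix an integer $0\le n\le n_*$ and an odd $k\le a^2$. Let $\Pi_n$ be the polynomial of degree $K$ with $\Pi_n(e^{-m/K})=\delta_{mn}$ for $0\le m\le K$. The nodes are at least $1/(eK)$ apart, so its coefficients are $e^{O(K\log K)}$. Define
$$
\chi(x)=e^{-(x-n)T_0}\,\Pi_n(e^{-x/K})^2\ge0,\qquad\xi(x)=K\big(1-e^{-(x-n)/K}\big).
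$$
Each of $\chi$, $\chi\xi$, $\chi\xi^2$ is a combination of exponentials $e^{-xT}$ with $T_0\le T\le T_0+3$. The absolute values of the coefficients sum to $a^{o(1)}$.

Take the corresponding combinations of (11) at spin $k-1$. The tree terms with index $m\le K$, $m\ne n$, vanish because $\chi$ has double zeros there. Those with $m>K$ total at most $a^{4+o(1)}e^{-KT_0}$, which is smaller than any power of $\epsilon$. Using (16), we obtain, uniformly in $n$ and $k$,
$$
\begin{aligned}
\sum p\,\chi&=\alpha_{n,k}+O(\epsilon\,a^{o(1)}),\\
\sum p\,\chi\xi&=-\epsilon\beta_n+O(\epsilon^{1+\vartheta}a^{o(1)}),\\
\sum p\,\chi\xi^2&=O(\epsilon^{1+\vartheta}a^{o(1)}).
\end{aligned}
$$
Let $I_{n,k}$ be the set of multiplets of spin $k-1$ with $|\xi|\le\epsilon^{\vartheta/2}$. By the third line, all other multiplets contribute $O(\epsilon^{1+\vartheta/2}a^{o(1)})$ to the second. On $I_{n,k}$ we have $|x-n|\le2\epsilon^{\vartheta/2}$, and $\pi^{-2}\sin^2\pi h$ equals $\chi\xi^2$ up to a factor $1+O(\epsilon^{\vartheta/2}a^{o(1)})$. The Cauchy–Schwarz inequality on $I_{n,k}$ then gives, for large $a$,
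$$
\sum_{I_{n,k}}p\,\frac{\sin^2\pi h}{\pi^2}\ge\big(1-\epsilon^{\vartheta/3}\big)\,\frac{\epsilon^2\beta_n^2}{\alpha_{n,k}}. \tag{17}
$$

*Step 3: their contribution to $\mathcal R_j'$.* Define
$$
\mathcal U(h,\bar h)=\int d\sigma_j\;w\partial_wD\ge0,\qquad w=e^r\omega(T_*+s).
$$
In the derivative of (9), the terms from the denominator total $O(e^{-T_*}\mathcal R_j)$. All other terms are non-negative, so we may keep only the disjoint sets $I_{n,k}$:
$$
\mathcal R_j'(T_*)\ge\sum_{n,k}\sum_{I_{n,k}}p\,(2h-1)(2\bar h-1)\frac{\sin^2\pi h}{\pi^2}\,\mathcal U(h,\bar h)-o(\epsilon^2). \tag{18}
$$

We need some estimates for $\kappa_h(w)=w\partial_w[q_h(1/w)]$. Let $H_m$ denote the harmonic numbers. At large $w$, $q_h(1/w)=\log w-2H_{h-1}+o(1)$. By convexity, $\kappa_h$ increases from 0 to 1. By (4),
$$
\int w^{-\nu}d\kappa_h=\frac{\Gamma(1+\nu)^2\,\Gamma(h-\nu)}{\Gamma(h+\nu)},
$$
and this extends to $-1<\nu<h$. Using $\kappa_h\le1$, and Markov's inequality at $\nu=1$ and $\nu=-\frac12$, we obtain
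$$
q_h(1/w)\ge\log w-2H_{h-1},\qquad1-\frac{\pi h}{\sqrt w}\le\kappa_h(w)\le\frac w{\lambda_h}. \tag{19}
$$
Also, by (3),
$$
\int d\sigma_j\,\bar w^3F(\bar w)=12\langle F\rangle,\qquad\langle F\rangle:=\int_0^\infty q_{\ell+4}(w)F(w)\,dw. \tag{20}
$$

For complex $h$ within $1/2$ of an integer $\ge3$, the first integral in (3) gives $|q_h|\le q_{5/2}$ and $|\kappa_h|\le2$. So $\mathcal U(h,h+k)$ is holomorphic and uniformly bounded on these discs. By Cauchy's estimate, replacing $h$ by $n+3$ in (18) changes $\mathcal U$ by $O(\epsilon^{\vartheta/2})$.

Now insert (17). Since $(2\bar h-1)/\alpha_{n,k}\le2/k$, the coefficients $(2h-1)(2\bar h-1)\beta_n^2/\alpha_{n,k}$ sum to $O(n_*^{10}L)$. All errors so far are thus $o(\epsilon^2)$. By (19), $\mathcal U=O(a^3/k^2)$. Extending the sum to $k>a^2$ therefore costs only $O(\epsilon^3n_*^{10})$.

The sum over $k$ is done with the identity
$$
\sum_{\bar h=h+1,h+3,\dots}\frac{2\bar h-1}{\lambda_{\bar h}-\lambda_h}\,q_{\bar h}=\tfrac14\,q_1q_h .
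$$
Both sides are $O(w^{-h-1})$ at infinity and solve $(\mathcal C-\lambda_h)F=-q_h'/2$, so they agree. For the left side, use $2(2\bar h-1)q_{\bar h}=q_{\bar h+1}'-q_{\bar h-1}'$. For the right side, use $q_1=\log(1+1/w)$. Since $\alpha_{n,k}=\lambda_{\bar h}-\lambda_h$, we find
$$
\sum_k\frac{2\bar h-1}{\alpha_{n,k}}\,D=\tfrac14\,q_h(1/w)\,q_h(1/\bar w)\log\frac{1+w}{1+\bar w}.
$$
Apply $w\partial_w$ and use (19), with $\log w=T_*+s+r-\log4+O(\epsilon^3)$. This yields
$$
\frac{\mathcal R_j'(T_*)}{\epsilon^2}\ge\sum_{h=3}^{n_*+3}\frac{(2h-1)\beta_{h-3}^2}2\int d\sigma_j\,q_h(1/\bar w)\Big[T_*+s+r-\log4-H_{h-1}-\tfrac12\log(1+\bar w)\Big]-o(1). \tag{21}
$$

We may extend this sum to infinity. Indeed $q_{\ell+4}(\bar w)\le C\bar w^{-4}$, so (4) and (20) give $\int d\sigma_j\,q_h(1/\bar w)=O(h^{-12})$. The tail of the term proportional to $T_*$ is then $O(T_*/n_*^2)=o(1)$. The other terms are independent of $a$, and each is a series of fixed sign that is found to be finite in the next step.

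*Step 4: evaluation.* We have $\beta_{h-3}^2=24(e_2+6e_3+6e_4)$. Besides (4) we use
$$
\sum_{h\ge1}(2h-1)H_{h-1}\,e_m(h)\,q_h(1/w)=w^{m+1}\big[\tfrac12\log(1+w)+H_m\big].
$$
For $m=0$, this follows by summation by parts from the recurrence
$$
2y(2h-1)q_h(y)=h(q_{h+1}-q_h)-(h-1)(q_h-q_{h-1}).
$$
Acting with $(\mathcal C-\lambda_m)/m^2$ in $y=1/w$ takes the case $m-1$ to the case $m$.

The mean of $r$ is $\psi(3)-\psi(5/2)=\log4-7/6$, and an insertion of $s$ acts on (20) as $-\partial_\ell$. With the Legendre polynomials $P_i=P_i(1+2w)$, the infinite sum in (21) becomes
$$
144\Big[\big(T_*-\tfrac76-\partial_\ell\big)\langle P_2\rangle-\big\langle P_2\log(1+w)+\tfrac{25}{12}P_2-\tfrac34P_1+\tfrac16P_0\big\rangle\Big].
$$
Integration by parts gives $(X+6)\langle F\rangle=\langle\mathcal CF\rangle+F(0)$. Using also $(\mathcal C-6)[P_2\log(1+w)]=5P_2-6P_1+2P_0$, we get
$$
\langle P_0\rangle=\frac1{X+6},\qquad\langle P_1\rangle=\frac1{X+4},\qquad\langle P_2\rangle=\frac1X,
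$$
$$
\langle P_2\log(1+w)\rangle=\frac1X\Big(\frac5X-\frac6{X+4}+\frac2{X+6}\Big).
$$
Therefore
$$
\frac{\mathcal R_j'(T_*)}{\epsilon^2}\ge\frac{12(12T_*-25)}X+\frac{288(\ell+1)}{X^2}-\frac{108}{X+4}+\frac{24}{X+6}-o(1).
$$
The first term cancels in (15), and the next three equal $-X\gamma_\ell/2$. Hence $\delta\ge12\epsilon/X-\gamma_\ell\epsilon^2/2-o(\epsilon^2)$, which is (2).

**Discussion.** For the three spins studied in [2], the bound (2) reads, up to $o(a^{-2})$,
$$
\Delta_0\le4-\frac4a+\frac{4}{15a^2},\qquad
\Delta_2\le6-\frac1a+\frac{109}{840a^2},\qquad
\Delta_4\le8-\frac{12}{25a}+\frac{871}{21875a^2}.
$$
The $1/a$ terms are the holographic anomalous dimensions [14,16]. Granting AdS/CFT, they are attained by strongly coupled super Yang–Mills theory, so they cannot be improved. The coefficient $\gamma_\ell$ agrees at every spin with the pure supergravity result of [5], which was not an input and provides an independent check. At spin two, both central charge dependent coefficients lie below those of the fit in [4]; in particular $109/840\approx0.12976$.

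The proof also shows why pure supergravity appears. Crossing fixes the mean anomalous dimension near each double twist value, while the remainder depends on the mean square. Inequality (17) is saturated when there is no spread. Mixing with Kaluza–Klein modes produces a spread and lowers the gap, as in the $\mathrm{AdS}_5\times S^5$ coefficient $-41/16$ at spin two [5,17].

The bound (1) is uniform in both parameters. At any fixed $a$ it reproduces the lightcone value $-24/(a\ell^2)$ as $\ell\to\infty$, and it gives an explicit inequality at each finite spin.

These results have two limitations. At small $a$ and low spin the numerical bounds remain stronger: for $a=3/4$, (1) gives $\Delta_0\le3.77$, compared with $3.050$ in [2]. We have also not constructed exact solutions that attain the $1/a^2$ term in (2). The numerics of [4] suggest that they exist, and constructing them would show that (2) is optimal at that order too.
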